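\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Layerability and Torsion in One Variable]{Layerability of Graphs with
Boundary: Bases, Null Vectors, and Torsion in One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jekel, Levy, Dana, Stromme, and Litterell characterized the finite graphs with
boundary that can be completely layer-stripped, in terms of the kernels and
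cokernels of their generalized Laplacians. We give an elementary proof of the
full theorem, about a page long. If the stripping succeeds, it builds a basis
containing the Laplacians of the interior vertices. If it stalls, some
Laplacian $L$ has an interior null vector, and this vector is a torsion element
in the cokernel of $z+L$ over a polynomial ring in one variable. The proof needs
no determinants, resolutions, or derived functors, and it extends the flatness
criterion from fields with at least three elements to all nonzero coefficient
rings.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the algebraic characterization of layerability
\cite[Theorem 5.16]{JLDSL} in its original generality. Apart from definitions,
the argument uses only that free modules are flat and that tensor products
commute with cokernels.

\subsection{Layer-Stripping and the Fundamental Module}

In the inverse problem for resistor networks, one simplifies a graph with
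boundary by removing edges and vertices from the outside in \cite{CM}. The graph
is {\bf layerable} if this process can remove everything.

Jekel, Levy, Dana, Stromme, and Litterell \cite{JLDSL} showed that layerability
can be read off from the generalized Laplacians of the graph. Such a Laplacian,
with edge weights that are units in a ring $R$, gives a map
$L\colon RV^\circ\to RV$ from chains on the interior vertices to chains on all
vertices. Its cokernel is the {\bf fundamental module} $\Upsilon(G,L)$, a
generalization of the critical group. Their theorem, stated below as Theorem
\ref{thm:main}, says that a finite graph with boundary is layerable exactly when
these maps are all injective. It also says that this is equivalent to freeness
of the cokernels of the injective ones, and to flatness of a single cokernel in
which all the weights are indeterminates.

\subsection{Earlier Proofs and Zero Forcing}

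The proof in \cite{JLDSL} is homological. In one direction, it follows kernels
and cokernels through the stripping process by means of functoriality and the
Snake Lemma. In the other, it constructs a Laplacian with a null vector. To pass
from this vector to a failure of flatness or freeness, it shows that the generic
Laplacian has nonzero determinant, deduces a free resolution of the generic
module, and computes $\operatorname{Tor}_1$ from that resolution.

The closest later work is that of Han and Liang \cite[\S 2]{HL}, who reprove the
flatness criterion for simple graphs over fields of characteristic zero. They
show that layerability means that the boundary is a zero forcing set in the
sense of \cite{AIM}. A forcing sequence selects a triangular minor with unit
determinant, as in Alfaro and Lin \cite[Theorem 1]{AL}, and block elimination
then gives freeness. For the converse, they obtain a null vector from a fort
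(the standard obstruction to zero forcing), and again proceed through the
generic determinant, the resolution, and $\operatorname{Tor}_1$.

\subsection{Torsion in One Variable}

Our main simplification is to remove the homological step common to both proofs.
Suppose that $Lu=0$ over a field $F$, and add an indeterminate $z$ to the
diagonal of $L$. Then
\[
(z+L)u=zu,
\]
so $z$ kills the class of $u$ in the cokernel. The class is nonzero because
$z+L$ raises degrees. This one element rules out both freeness and flatness, and
we never need to know that the generic Laplacian is injective. We also work with
the stripping operations themselves, so no translation to zero forcing is
needed. In the forward direction, each operation contributes at most one vector
to a basis, and there is no minor to invert.

The ingredients have precedents. Lemma \ref{lem:basis} is a basis form of the
triangularity used in \cite{AL,HL}; compare \cite[Proposition 5.12]{JLDSL}. The
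weights in Lemma \ref{lem:null} are those of \cite[Lemma 5.15]{JLDSL}; see also
\cite[Proposition 2.4]{HL}. The idea behind Lemma \ref{lem:torsion} comes from
linear control theory, where Hautus's eigenvector test \cite{Hautus} corresponds
to torsion in a module over a polynomial ring \cite{Fliess}. That test was
connected with zero forcing in \cite{MZC}. Our contribution is to use this idea
in place of the homological algebra. All three lemmas are proved here in full.

\subsection{Overview}

The remaining sections are as follows.

{\bf 2. Networks and Layer-Stripping:} We recall the definitions needed to state
the theorem.

{\bf 3. The Characterization of Layerability:} This section contains the whole
proof.

{\bf 4. Complements:} We examine the hypotheses of the theorem and recover from
Lemma \ref{lem:basis} the reduction of $L$ to a small matrix.

{\bf 5. Open Problems:} We end with a question about infinite graphs.

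\section{Networks and Layer-Stripping}

The terminology is that of \cite{JLDSL}. Rings are commutative with identity,
$R^\times$ is the group of units of $R$, and $RX$ is the free $R$-module on a
set $X$.

\subsection{Definitions: $\partial$-Graphs, Laplacians, and the Module $\Upsilon$}

A {\bf $\partial$-graph} $G$ is an undirected graph $(V,E)$ whose vertices are
divided into a set $V^\circ$ of {\bf interior vertices} and a set $\partial V$
of {\bf boundary vertices}. Loops and parallel edges are allowed. Graphs are
finite unless we say otherwise.

\begin{definition}
Functions $w\colon E\to R^\times$ and $d\colon V\to R$ determine the
{\bf generalized Laplacian} $L\colon RV\to RV$, the linear map with
\[
Lp=d(p)\,p+\sum_{e=pq}w(e)(p-q)\qquad (p\in V).
\]
The sum runs over the edges $e$ at $p$, with $q$ the other endpoint, so loops
contribute nothing. The pair $(G,L)$ is an {\bf $R^\times$-network}, and its
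{\bf fundamental module} is
\[
\Upsilon(G,L)=RV/L(RV^\circ).
\]
The network is {\bf non-degenerate} if $L$ is injective on $RV^\circ$, and
{\bf degenerate} otherwise.
\end{definition}

Viewing chains as functions on $V$, non-degeneracy says that $u=0$ is the only
solution of $Lu=0$ that vanishes on $\partial V$. This is how it is phrased in
\cite{JLDSL}.

\begin{definition}
For a field $F$, put $R^*=F[t_p,\,t_e^{\pm1}: p\in V,\ e\in E]$. The
{\bf generic Laplacian} $L^*$ over $R^*$ has $d(p)=t_p$ and $w(e)=t_e$. We write
$\Upsilon^*(G,F)$ for the $R^*$-module $\Upsilon(G,L^*)$.
\end{definition}

\subsection{Layer-Stripping Operations}

\begin{definition}
There are three {\bf layer-stripping operations}:
\begin{enumerate}
\item[(a)] Delete an edge whose endpoints are both boundary vertices.
\item[(b)] Delete a boundary vertex $x$ that lies on no edge.
\item[(c)] If a boundary vertex $x$ lies on exactly one edge $e=xy$, and $y$ is
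interior, delete $x$ and $e$ and make $y$ a boundary vertex.
\end{enumerate}
We call $G$ {\bf layerable} if some sequence of these operations turns it into
the empty graph.
\end{definition}

\begin{observation}\label{obs:edges}
No operation creates an interior vertex or deletes an edge at a vertex that
stays interior. Thus, if $H$ is obtained from $G$ by layer-stripping, each
$p\in V^\circ(H)$ is interior in $G$ and has the same edges in both graphs. In
particular, $Lp$ lies in $RV(H)$ and may be computed in $H$, using the
restrictions of $w$ and $d$.
\end{observation}

\section{The Characterization of Layerability}

\subsection{A Basis or a Null Vector}

\begin{lemma}\label{lem:basis}
If $G$ is layerable and $(G,L)$ is an $R^\times$-network, then the family
$(Lp)_{p\in V^\circ}$ extends to a basis of $RV$.
\end{lemma}

\begin{proof}
Induct on the length of a stripping sequence, the empty graph being trivial. Let
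$H$ be the result of the first operation. By induction and Observation
\ref{obs:edges}, the family $(Lp)_{p\in V^\circ(H)}$ extends to a basis of
$RV(H)$. In case (a), this basis already works for $G$. In case (b), append $x$.
In case (c), append $Ly$. This gives a basis of $RV=RV(H)\oplus Rx$, because
$Ly\in -w(e)x+RV(H)$ and $w(e)$ is a unit.
\end{proof}

\begin{lemma}\label{lem:null}
If $G$ is not layerable and $F$ is a field with at least three elements, then
there is a degenerate $F^\times$-network on $G$.
\end{lemma}

\begin{proof}
Strip $G$ until no operation applies, leaving a nonempty $\partial$-graph $H$.
Every boundary vertex of $H$ lies on at least two edges of $H$, all of which
lead to $U=V^\circ(H)$. Hence $U\neq\varnothing$. Put $u=\sum_{p\in U}p$. Edges
within $U$ cancel in $Lu$, so Observation \ref{obs:edges} gives
\[
Lu=\sum_{p\in U}d(p)\,p\;+\sum_{x\in\partial V(H)}\ \
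\sum_{e=xp,\ p\in U}w(e)(p-x).
\]
For each $x\in\partial V(H)$, give the $k\geq2$ edges from $x$ to $U$ nonzero
weights with sum zero. For instance, take $a$, $2-k-a$, and $k-2$ ones, where
$a\in F\setminus\{0,\,2-k\}$. These sets of edges are disjoint for different
$x$. Give every other edge weight $1$. Now $Lu$ is supported on $U$, and a
suitable choice of the values $d(p)$ makes it zero.
\end{proof}

\subsection{From a Null Vector to Torsion}

Given an $F^\times$-network $(G,L)$, keep $w$ and replace each $d(p)$ by
$z+d(p)$. The result is the $F[z]^\times$-network $(G,z+L)$.

\begin{lemma}\label{lem:torsion}
If $(G,L)$ is a degenerate $F^\times$-network, then $(G,z+L)$ is non-degenerate,
and multiplication by $z$ on $\Upsilon(G,z+L)$ is not injective.
\end{lemma}

\begin{proof}
Regard elements of $F[z]V$ as polynomials in $z$ with coefficients in $FV$. The
map $z+L$ raises the degree of every nonzero element by one. So it is injective,
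and its image contains no nonzero constant. Take $0\neq u\in FV^\circ$ with
$Lu=0$. Then the class of $u$ in $\Upsilon(G,z+L)$ is nonzero, while the class
of $zu=(z+L)u$ is zero.
\end{proof}

\subsection{The Five Conditions}

\begin{theorem}[{\cite[Theorem 5.16]{JLDSL}}]\label{thm:main}
For a finite $\partial$-graph $G$, each of these conditions implies the others.
\begin{enumerate}
\item $G$ is layerable.
\item Over all rings $R$, all $R^\times$-networks on $G$ are non-degenerate.
\item Over all rings $R$, all non-degenerate $R^\times$-networks on $G$ have
free fundamental module.
\item For some field $F$ with at least three elements, $\Upsilon^*(G,F)$ is flat
over $R^*$.
\item For some field $F$ with at least three elements, all $F^\times$-networks
on $G$ are non-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is layerable, Lemma \ref{lem:basis} shows that every $R^\times$-network
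on $G$ is non-degenerate and has free, hence flat, fundamental module. This
includes the generic network, so (2)--(5) hold.

Suppose that $G$ is not layerable, and let $F$ be any field with at least three
elements. Lemma \ref{lem:null} provides a degenerate $F^\times$-network $(G,L)$,
so (2) and (5) fail. By Lemma \ref{lem:torsion}, the network $(G,z+L)$ is
non-degenerate and its fundamental module has torsion, so (3) fails. Finally,
the $F$-algebra homomorphism $R^*\to F[z]$ with $t_e\mapsto w(e)$ and
$t_p\mapsto z+d(p)$ carries $L^*$ to $z+L$. Therefore
\[
\Upsilon^*(G,F)\otimes_{R^*}F[z]\;\cong\;\Upsilon(G,z+L).
\]
Multiplication by $z$ is an injective $R^*$-linear map on $F[z]$, and by Lemma
\ref{lem:torsion} it stops being injective after tensoring with
$\Upsilon^*(G,F)$. Thus (4) fails too.
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorem \ref{thm:main}.

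\subsection{The Hypotheses}

\begin{remark}
In (4), the field may be replaced by any nonzero ring $K$, including $\Z$ and
$\Z/2$. Define $\Upsilon^*(G,K)$ over $K[t_p,t_e^{\pm1}]$ as before. If $G$ is
layerable, this module is free by Lemma \ref{lem:basis}. Otherwise, map $K$ to
an algebraic closure $F$ of one of its residue fields. The proof above applies
unchanged to the resulting homomorphism $K[t_p,t_e^{\pm1}]\to F[z]$, and shows
that the module is not flat.

In (5), three elements are necessary. Join one interior vertex $y$ to one
boundary vertex $x$ by three parallel edges. No operation applies, but over
$\Z/2$ the coefficient of $x$ in $Ly$ is always $1$.
\end{remark}

\begin{example}
Let $G$ be the path $y_1,x,y_2$, with $x$ its only boundary vertex. It is not
layerable, yet $\Upsilon^*(G,\Q)$ is torsion-free \cite[Example 2.13]{HL}. The
torsion appears once we pass to one variable. Take $w(xy_1)=d(y_2)=1$ and
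$w(xy_2)=d(y_1)=-1$. Then $(z+L)y_1=zy_1-x$ and $(z+L)y_2=zy_2+x$. Hence
$\Upsilon(G,z+L)\cong\Q[z]\oplus\Q[z]/(z)$, where the second summand is
generated by $y_1+y_2$.
\end{example}

\begin{example}\label{ex:infinite}
The theorem fails for infinite, locally finite graphs. Take boundary vertices
$x_0,x_1,\dots$ and interior vertices $y_0,y_1,\dots$, and join $y_k$ to $x_k$
by one edge and to $x_{k+1}$ by two. In any $R^\times$-network, $Ly_k$ is a unit
multiple of $x_k$ plus a combination of $y_k$ and $x_{k+1}$. Replacing
$x_0,\dots,x_n$ by $Ly_0,\dots,Ly_n$ in the standard basis therefore gives
another basis. So the network is non-degenerate, and $\Upsilon(G,L)$ is flat,
being the direct limit of the free modules $RV/\langle Ly_0,\dots,Ly_n\rangle$.
Thus (2), (4), and (5) hold. But for $R=\Z$, $w=1$, and $d=-3$, the relations
are $x_k=-2x_{k+1}$. Then $\Upsilon(G,L)$ contains $\Z[1/2]$, and (3) fails.
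\end{example}

\subsection{Reduction to a Small Matrix}

Lemma \ref{lem:basis} also produces a matrix with the property obtained by
harmonic continuation in \cite[Theorem 5.23]{JLDSL}.

\begin{corollary}
Let $(G,L)$ be an $R^\times$-network, and suppose that $G$ becomes layerable
when the vertices of $S\subseteq V^\circ$ are moved to the boundary. Then there
is a matrix $A$ over $R$, with $|\partial V|+|S|$ rows and $|S|$ columns, such
that $\Upsilon(G,L)\cong\coker A$ and, for every $R$-module $M$,
\[
\ker\bigl(L\colon M^{V^\circ}\to M^{V}\bigr)\cong
\ker\bigl(A\colon M^{|S|}\to M^{|\partial V|+|S|}\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:basis} to the modified graph. The basis it constructs
consists of the $Lp$ with $p\in V^\circ\setminus S$, together with one vertex
for each operation of type (b). There are $|\partial V|+|S|$ such operations,
since each lowers the number of boundary vertices by one and the other types
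preserve it. In this basis, the map
$L\colon R(V^\circ\setminus S)\oplus RS\to RV$ has the form
\[
\begin{pmatrix} I & B\\ 0 & A\end{pmatrix}.
\]
Clearing $B$ by column operations gives both claims.
\end{proof}

\section{Open Problems}

Question 6 of \cite{JLDSL} asks whether, on an infinite graph, flatness for all
unit edge weights forces freeness. Example \ref{ex:infinite} shows that it does
not when $d$ is arbitrary. That example relies on $d\neq0$, and we have not
settled the remaining case.

\begin{question}
Suppose that $G$ is countable and locally finite, and that $\Upsilon(G,L)$ is
flat for every ring $R$ and every $R^\times$-network on $G$ with $d=0$. Are all
of these modules free?
\end{question}

\end{document}
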